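\documentclass{article}
\usepackage[text={5.7in, 7.9in},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs,cite}

\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Dimh{Dim_{\rm H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}

\newtheorem{stat}{Statement}[section]
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
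\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A zero--infinity law for the tall peaks of the parabolic Anderson model with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic Anderson model with fractional Laplacian on $\R^d$, driven by Gaussian noise that is white in time and has a Riesz covariance in space. For an arbitrary function $g\ge0$ and every $\rho\in[0,d]$, we give a necessary and sufficient condition, in terms of the one-point distribution, for the set $\{x:\log u_t(x)>g(x)\}$ to have finite macroscopic $\rho$-dimensional Hausdorff measure. For increasing radial $g$ the condition is an integral test. As a consequence, Kim's two bounds on the macroscopic Hausdorff dimension of the tall peaks become an identity with a variational constant. We also show that a tall peak looks locally like a fractional Brownian field with drift, and we find the exact ratio between the tail of the supremum over a cube and the one-point tail. All results hold in the whole range of parameters.\\

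\noindent{\it Keywords:} Parabolic Anderson model, fractional Laplacian, Riesz kernels, macroscopic Hausdorff measure, Pickands' constant\\

\noindent{\it AMS 2020 subject classification:} Primary 60H15; Secondary 60G70, 35R60, 28A80.
\end{abstract}

\section{Introduction and main results}

In \cite{Kim}, Kim studies the tall peaks of the parabolic Anderson model
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u_t(x)=-(-\Delta)^{\alpha/2}u_t(x)+u_t(x)\dot F_t(x),\qquad u_0\equiv1,
\end{equation}
for $t>0$ and $x\in\R^d$. The noise $\dot F$ is centered Gaussian with covariance $\delta(t-s)f(x-y)$, where
\[
f(x)=c_{\beta,d}|x|^{-\beta}=\int_{\R^d}\e^{i\xi\cdot x}|\xi|^{\beta-d}\,\d\xi,\qquad 0<\beta<\alpha\wedge d,\quad\alpha\le2.
\]
These will be our only assumptions. We fix $t>0$ and write
\[
h(x):=\log u_t(x),\qquad a:=\alpha-\beta\in(0,2),\qquad b:=\frac{2\alpha-\beta}{\alpha}\in(1,2).
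\]
With $\log_+r:=\log(r\vee\e)$, the sets of tall peaks in \cite{Kim} are
\[
\cP_{u_t}(\gamma):=\left\{x\in\R^d:\ \log_+u_t(x)\ge\gamma\,t^{a/(2\alpha-\beta)}(\log_+|x|)^{1/b}\right\}.
\]
Theorem 1.2 there says that their macroscopic Hausdorff dimension, in the sense of Barlow and Taylor \cite{BT}, lies between $(d-c_1\gamma^b)\vee0$ and $(d-c_2\gamma^b)\vee0$ for two constants $c_1\ge c_2>0$.

Exact first-order results are known in related cases. Khoshnevisan, Kim and Xiao \cite{KKX} compute the dimension for $d=1$, $\alpha=2$ and space-time white noise, and in \cite{KKX2} they treat peaks in space-time. For $\alpha=2$, Chen \cite[Theorem 1.6]{Chen} finds the limit of $(\log R)^{-1/b}\max_{|x|\le R}h(x)$ from the asymptotics of high moments. For $\alpha<2$, large-time moment asymptotics are obtained in \cite{CHSS}. Dimension formulas are also available for additive Gaussian noise \cite{Yi}, for L\'evy noise \cite{CK}, and for a time-independent white potential \cite{GY}.

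The dimension of a set $E$ is the value of $\rho$ at which a series $\sum_n\nu^n_\rho(E)$ of covering costs in the exponential shells $\cS_n$ passes from divergence to convergence (see Section \ref{sec:dim}). This series plays the role of the $\rho$-dimensional Hausdorff measure, and for $\rho=0$ it converges exactly when $E$ is bounded. The objective of this paper is to decide its convergence for
\[
\cP(g):=\{x\in\R^d:\ h(x)>g(x)\},
\]
where $g:\R^d\to[0,\infty]$ is any function. Since $g$ may be infinite on any set, this includes the peaks that lie in a prescribed subset of $\R^d$.

Let $\Theta(z):=\P\{h(0)>z\}$, and let $Q(x,r):=x+[0,r)^d$. For $j\in\Z^d$ put $z_j:=1\vee\inf_{Q(j,1)}g$. If $z_j<\infty$, divide $Q(j,1)$ into $\lceil z_j^{2/\alpha}\rceil^d$ congruent cubes, which we call \emph{cells}, and set
\begin{equation}\label{pj}
\pi_j:=\sum_{\text{cells }I\subset Q(j,1)}\Theta\Big(\inf_Ig\Big).
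\end{equation}
If $z_j=\infty$, set $\pi_j:=0$. Finally, define
\begin{equation}\label{kappa}
\kappa^n_\rho(g):=\e^{-n\rho}\inf\Big\{\sum_is(Q_i)^\rho+\sum_{j\in\Z^d\cap\cS_n\setminus\bigcup_iQ_i}\pi_j\Big\}.
\end{equation}
The infimum is over finite, possibly empty, families of cubes $Q_i$ with sides $s(Q_i)\ge1$. Our main result is the following.

\begin{theorem}\label{th:main}
For every $g:\R^d\to[0,\infty]$ and $\rho\in[0,d]$, almost surely
\[
\sum_n\nu^n_\rho(\cP(g))<\infty\quad\Longleftrightarrow\quad\sum_n\kappa^n_\rho(g)<\infty.
\]
In particular, $\cP(g)$ is a.s.\ bounded if $\sum_j\pi_j<\infty$, and a.s.\ unbounded otherwise.
\end{theorem}

For increasing radial functions the criterion is simpler. Let $\cD(\varphi):=\|(-\Delta)^{\alpha/4}\varphi\|_{L^2}^2$, and define
\begin{gather*}
\cE:=\sup_{\|\varphi\|_{L^2}=1}\left\{\frac12\iint f(x-y)\varphi^2(x)\varphi^2(y)\,\d x\,\d y-\cD(\varphi)\right\},\\
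\bm c:=\frac{\alpha}{2\alpha-\beta}\left(\frac{\alpha-\beta}{(2\alpha-\beta)\cE}\right)^{(\alpha-\beta)/\alpha}.
\end{gather*}
The supremum is over $\varphi$ with $\cD(\varphi)<\infty$. We will see that $0<\cE<\infty$.

\begin{theorem}\label{th:radial}
Let $\bar g:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, and let $\rho\in[0,d]$. For $E:=\{x:h(x)\ge\bar g(|x|)\}$, almost surely
\begin{equation}\label{test}
\sum_n\nu^n_\rho(E)<\infty\quad\Longleftrightarrow\quad\int_1^\infty r^{d-\rho-1}\,\bar g(r)^{2d/\alpha}\,\Theta(\bar g(r))\,\d r<\infty.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{dim}
\Dimh\left[\cP_{u_t}(\gamma)\right]=\left(d-\bm c\,\gamma^{(2\alpha-\beta)/\alpha}\right)\vee0\qquad\text{for all }\gamma>0,
\end{equation}
and
\begin{equation}\label{limsup}
\limsup_{|x|\to\infty}\frac{h(x)}{(\log|x|)^{1/b}}=t^{a/(2\alpha-\beta)}\left(\frac d{\bm c}\right)^{1/b}.
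\end{equation}
\end{theorem}

The exponent $2/\alpha$ in \eqref{pj} and \eqref{test} comes from the width of a peak. Let
\[
k=k(z):=b\,\bm c\,(z/t)^{a/\alpha},\qquad\eps=\eps(z):=k^{-2/a}\asymp z^{-2/\alpha}.
\]
Let $B$ be the fractional Brownian field on $\R^d$ with $B(0)=0$ and $\Var(B(y)-B(y'))=\sigma^2|y-y'|^a$, where $\sigma^2:=\int(1-\cos\xi_1)|\xi|^{-d-a}\,\d\xi$. Put $Y(y):=B(y)-\frac12\sigma^2|y|^a$. It is classical \cite{Pickands,QW,Piterbarg} that Pickands' constant
\begin{equation}\label{pickands}
\cH:=\lim_{L\to\infty}L^{-d}\,\E\sup_{y\in[0,L]^d}\e^{Y(y)}
\end{equation}
exists and lies in $(0,\infty)$.

\begin{theorem}\label{th:shape}
As $z\to\infty$, the field $y\mapsto k(h(\eps y)-z)$, conditioned on $h(0)>z$, converges in law, locally uniformly, to $\bm e+Y$. Here $\bm e$ is a standard exponential variable independent of $Y$. In addition, for every $R>0$,
\begin{equation}\label{suptail}
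\P\Big\{\sup_{x\in Q(0,R)}h(x)>z\Big\}\sim\cH\,R^d\,k(z)^{2d/a}\,\Theta(z).
\end{equation}
\end{theorem}

\begin{remark}
The test \eqref{test} separates gauges that differ by $o(1)$. For instance, define $\bar g_\theta(r)$ for large $r$ by $r^d\bar g_\theta^{2d/\alpha}\Theta(\bar g_\theta)=(\log r)^{-\theta}$. Lemma \ref{lem:tail} gives $\bar g_\theta(r)-\bar g_0(r)\to0$ for each $\theta$, while the peaks above $\bar g_\theta$ form an unbounded set if and only if $\theta\le1$.

Our criteria are stated in terms of $\Theta$. We find the leading terms of $\log\Theta$ and of its derivative, but no explicit equivalent of $\Theta$ itself. For this reason we do not evaluate the integral in \eqref{test} for the particular set $\cP_{u_t}(\gamma)$ at the single value $\rho=d-\bm c\gamma^b$.
\end{remark}

The general bounds of \cite{KKX} used in \cite{Kim} allow errors of size $\e^{o(z^b)}$ in probabilities. We can lose only constant factors, so every error must be compared with $\Theta(z)$ itself. To do this we weight $\P$ by a convex function of $u_t(0)$ that concentrates on $h(0)=z+O(1/k)$. Under the weighted measure the noise acquires a drift of total mass $O(k)$, and $u$ is close to a solution of the linear equation on the scale $\eps$.

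Several ingredients come from earlier work. The passage from high moments to the leading order of the tail follows \cite{Chen}. The spectral bound in Lemma \ref{lem:moment} is a version of L\'evy-Leblond's argument for attracting bosons \cite{LL}; see also \cite{LY}. The regularity of the tail comes from Ehrhard's inequality \cite{Ehrhard}, which is applied to Gaussian partition functions in \cite{LX}. We use Pickands' double sum \cite{Pickands}, and \eqref{test} and \eqref{suptail} are analogues of Gaussian results of Qualls and Watanabe \cite{QW}. The idea of localizing the solution is due to Conus, Joseph, Khoshnevisan and Shiu \cite{CJKS}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:tail} treats the one-point tail. We prove Theorem \ref{th:shape} in Section \ref{sec:shape}, and Theorems \ref{th:main} and \ref{th:radial} in Section \ref{sec:large}. Constants $c,C\in(0,\infty)$ may depend on $\alpha,\beta,d,t$ and on parameters that have been fixed, but never on $z$.

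\section{Preliminaries}\label{sec:prelim}

\subsection{Macroscopic Hausdorff dimension}\label{sec:dim}

Let $\cV_n:=[-\e^n,\e^n)^d$, $\cS_0:=\cV_0$ and $\cS_n:=\cV_n\setminus\cV_{n-1}$. Let $\cC$ be the family of cubes $Q(x,r)$ with $r\ge1$. For $E\subset\R^d$, $\rho\ge0$ and $n\ge1$, set
\[
\nu^n_\rho(E):=\inf\Big\{\sum_i\big(s(Q_i)/\e^n\big)^\rho:\ Q_i\in\cC,\ Q_i\subset\cS_n,\ E\cap\cS_n\subset\bigcup_iQ_i\Big\}.
\]
Then $\Dimh E:=\inf\{\rho>0:\sum_n\nu^n_\rho(E)<\infty\}$. It is convenient to drop the constraint $Q_i\subset\cS_n$ and to work on the lattice. Let $\Lambda_\rho(E)$ be the infimum of $\sum_is(Q_i)^\rho$ over all covers of $E$ by cubes in $\cC$, and let $[E]:=\{j\in\Z^d:E\cap Q(j,1)\ne\varnothing\}$.

\begin{lemma}\label{lem:pixel}
The series $\sum_n\nu^n_\rho(E)$ and $\sum_n\e^{-n\rho}\Lambda_\rho([E]\cap\cS_n)$ converge or diverge together.
\end{lemma}

\begin{proof}
The shell $\cS_n$ is a union of $2d$ boxes with all sides at least $\e^{n-1}$. So its intersection with $Q\in\cC$ can be covered by a bounded number of cubes of side $s(Q)\wedge\e^{n-1}$ contained in $\cS_n$. Hence $\nu^n_\rho(E)\asymp\e^{-n\rho}\Lambda_\rho(E\cap\cS_n)$. Each of $E$ and $[E]$ lies within sup-distance $1$ of the other. Passing from one to the other therefore only requires tripling the cubes and adding the two adjacent shells.
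\end{proof}

\subsection{The noise and the Feynman--Kac formula}

Let $X$ be the stable process with generator $-(-\Delta)^{\alpha/2}$ started at $0$. Its density is $p_r(x)=r^{-d/\alpha}p_1(r^{-1/\alpha}x)$, and its semigroup is denoted by $P_r$. The function $p_1$ is positive, and its derivatives of order at most two lie in $L^1\cap L^\infty$. The mild solution of \eqref{pam} is the unique solution, with second moments bounded on bounded time intervals, of
\[
u_t(x)=1+\int_0^t\!\!\int p_{t-s}(x-x')u_s(x')\,F(\d s\,\d x').
\]
It is stationary in $x$, has moments of all orders, and has a version that is continuous in $x$ \cite{Dalang,FK,Kim}.

We decompose the noise by scales, in the manner of \cite{Kahane}. Fix a smooth radial $\chi\ge0$ supported in the unit ball. By homogeneity we can normalize it so that
\[
f(x)=\int_0^\infty(\chi*\chi)(x/\lambda)\,\lambda^{-\beta-1}\,\d\lambda.
\]
Put $K_x(y,\lambda):=\lambda^{-(d+\beta+1)/2}\chi((x-y)/\lambda)$. Let $\eta$ be white noise in the variables $(s,y,\lambda)$. We view it as a cylindrical Brownian motion in $L^2(\d y\,\d\lambda)$, with filtration $(\cF_s)$. We realize $F$ by
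\[
\int\Gamma\,\d F:=\int\langle K\Gamma_s,\d\eta_s\rangle,\qquad K\Gamma_s:=\int\Gamma_s(x)K_x\,\d x.
\]
Replacing $K_x$ by $K^n_x:=K_x\one_{\{\lambda>1/n\}}$ gives a noise $F^n$ with covariance $f_n$. This function is bounded, continuous and positive definite, and $0\le f_n\uparrow f$. Also $f_n(x)=f(x)$ for $|x|\ge2/n$.

For an event $\Omega$ concerning the path of $X$ on $[0,t]$, let
\begin{equation}\label{fk}
u^n[\Omega]:=\E_X\Big[\one_\Omega\exp\Big(\int_0^t\langle K^n_{X_{t-s}},\d\eta_s\rangle-\frac t2f_n(0)\Big)\Big].
\end{equation}
When $\Omega$ is the whole space, this is the Feynman--Kac formula for the solution $u^n_t(0)$ driven by $F^n$. The conditional expectation of $u$ given the scales $\lambda>1/n$ solves the same mild equation, so it equals $u^n$. Thus $u^n_t(0)\to u_t(0)$ in every $L^p$, and in particular $u\ge0$. We use the convention $\log0=-\infty$. The sequence $u^n[\Omega]$ is a martingale dominated by $u^n_t(0)$, so it converges a.s.\ and in every $L^p$ to a limit $u[\Omega]$.

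For $\ell\ge1$, write $X=X'+X''$, where $X''$ is the sum of the jumps larger than $\ell$. These jumps occur at rate $\lambda_\ell\le C\ell^{-\alpha}$, and $X''=0$ if $\alpha=2$. Let $u'$ be defined like $u_t(0)$, with $X'$ in place of $X$.

\begin{lemma}\label{lem:convex}
Let $\Phi$ be a continuous convex function of polynomial growth on $[0,\infty)$.
\begin{enumerate}
\item[(i)] If $V=u_s(x)$ or $V=P_{t-s}u_s(x)$, with $0\le s\le t$, then $\E\Phi(V)\le\E\Phi(u_t(0))$.
\item[(ii)] If $\Omega$ depends only on $X''$ and $\P(\Omega)>0$, then $\E\Phi(u[\Omega]/\P(\Omega))\le\E\Phi(u')$. The same holds for any multiple of the noise $F^n$ and at any time.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_{t-s}u_s(x)=\E[u_t(x)\mid\cF_s]$. By \eqref{fk}, $u_s(x)$ has the law of the conditional expectation of $u_t(0)$ given the noise in the time interval $(t-s,t)$. So (i) follows from Jensen's inequality.

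For a fixed path of $X''$, the noise $\eta(s,y+X''_{t-s},\lambda)$ is again white. Hence $u^n[\Omega]/\P(\Omega)$ is an average, over $X''$, of random variables that all have the law of the $n$th approximation of $u'$. Apply Jensen's inequality and let $n\to\infty$.
\end{proof}

\section{Moments and tail probabilities}\label{sec:tail}

\begin{lemma}\label{lem:moment}
We have $0<\cE<\infty$, and $\log\E u_t(0)^k\sim t\,\cE\,k^{1+\alpha/a}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $L^k$ norms increase with $k$, we may take $k$ to be an integer. Let $S:=tk^{\alpha/a}$, and let $X^1,\dots,X^k$ be independent copies of $X$. For a kernel $w\ge0$ define
\[
M(w):=\E\exp\Big(\frac1k\sum_{i<j}\int_0^Sw(X^i_s-X^j_s)\,\d s\Big).
\]
By \eqref{fk}, monotone convergence and scaling, $\E u_t(0)^k=M(f)$. We must show that $\log M(f)\sim kS\cE$. Scaling of $\varphi$ shows that $\cE>0$, and that multiplying $f$ by $\theta$ multiplies $\cE$ by $\theta^{\alpha/a}$. For a positive definite $w$, write $[\nu,\nu']:=\iint w(x-y)\,\nu(\d x)\,\nu'(\d y)$. Then
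\begin{equation}\label{pd}
[\nu,\nu']\le\tfrac12[\nu,\nu]+\tfrac12[\nu',\nu'].
\end{equation}

We start with the lower bound. Take $w=f_n$ and $\varphi\in C_c^\infty$ with $\|\varphi\|_{L^2}=1$. Put $V:=w*\varphi^2$ and $J:=[\varphi^2,\varphi^2]$. By \eqref{pd} with $\nu=\sum_i\delta_{x_i}$ and $\nu'=k\varphi^2$,
\[
\frac1k\sum_{i<j}w(x_i-x_j)\ge\sum_iV(x_i)-\frac{kJ+w(0)}2.
\]
Both $p_1$ and $1$ dominate a multiple of $|\varphi|$. So the spectral theorem and Jensen's inequality give
\[
\E\,\e^{\int_0^SV(X_s)\d s}\ge c\big\langle\varphi,\e^{(S-1)(V-(-\Delta)^{\alpha/2})}\varphi\big\rangle\ge c\,\e^{(S-1)(J-\cD(\varphi))}.
\]
Hence $\liminf(kS)^{-1}\log M(f)\ge J/2-\cD(\varphi)$. Taking the supremum over $\varphi$, and then over $n$, gives $\cE$ on the right.

For the upper bound, fix $A>1$ and $p>1$, and let $p'$ be the conjugate exponent. For $w=p'(f-f_n)$ we have
\[
\sup_x\E\,w(x+X^1_s-X^2_s)\le C\min\{s^{-\beta/\alpha},s^{-d/\alpha}\|w\|_{L^1}\}.
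\]
By dominated convergence we can fix $n$ so that the integral of the left side over $[0,A]$ is at most $1/2$. Khasminskii's lemma then gives $\E\exp\int_0^Sw(X^1_s-X^2_s)\,\d s\le2^{1+S/A}$. The pairs $\{i,j\}$ can be divided into $k$ classes, each consisting of disjoint pairs. H\"older's inequality over the classes, and independence within each class, give $M(w)\le2^{k(1+S/A)}$. Another use of H\"older's inequality yields
\begin{equation}\label{rough}
\log M(f)\le\log M(pf_n)+k(1+S/A).
\end{equation}
In particular $\log M(f)=O(kS)$, so $\cE<\infty$.

The number $M(pf_n)$ is the $k$th moment at time $S$ for the noise $(p/k)^{1/2}F^n$. By Lemma \ref{lem:convex}(ii), it does not decrease if we remove from each $X^i$ the jumps larger than $\ell$. The process $X'$ has a bounded density at time $1$, its Dirichlet form is at least $\cD(\varphi)-2\lambda_\ell\|\varphi\|_{L^2}^2$, and all moments of $X'_S$ grow polynomially in $S$. Multiply and divide by $\prod_i(1+|X'^i_S|)^d$ inside the expectation, and apply H\"older's inequality with exponents $p,p'$. The function $\prod_i(1+|x_i|)^{-pd}$ has $L^2$ norm at most $C^k$, and the time interval $[0,1]$ contributes a factor at most $C^k$. Therefore
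\begin{equation}\label{spec}
\log M(pf_n)\le S\Sigma^++O(k\log S).
\end{equation}
Here $\Sigma$ is the top of the spectrum, on symmetric functions in $L^2(\R^{dk})$, of the generator of $k$ copies of $X'$ plus the potential $k^{-1}\sum_{i<j}w(x_i-x_j)$, where now $w:=p^2f_n$.

Let $\psi$ be symmetric and normalized, and write $\langle\cdot\rangle$ for the average with respect to $\psi^2$. Let $\nu:=(k-1)^{-1}\sum_{j\ge2}\delta_{x_j}$. By symmetry,
\[
\langle(w*\nu)(x_1)\rangle=\langle w(x_1-x_2)\rangle,\qquad\big\langle[\nu,\nu]\big\rangle\le\langle w(x_1-x_2)\rangle+\frac{w(0)}{k-1}.
\]
So the quadratic form of our operator at $\psi$, divided by $k$, is at most
\[
\Big\langle(w*\nu)(x_1)-\tfrac12[\nu,\nu]\Big\rangle-\int\cD(\psi(\cdot,x_2,\dots,x_k))\,\d x_2\cdots\d x_k+2\lambda_\ell+\frac{w(0)}{k-1}.
\]
Freeze $x_2,\dots,x_k$, and let $\varphi$ be $\psi(\cdot,x_2,\dots,x_k)$ normalized in $L^2$. By \eqref{pd},
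\[
[\varphi^2,\nu]-\tfrac12[\nu,\nu]-\cD(\varphi)\le\tfrac12[\varphi^2,\varphi^2]-\cD(\varphi)\le p^{2\alpha/a}\cE.
\]
Thus $\Sigma\le k(p^{2\alpha/a}\cE+2\lambda_\ell)+O(1)$. Combine this with \eqref{rough} and \eqref{spec}, and let $k\to\infty$, then $\ell\to\infty$, $A\to\infty$ and $p\downarrow1$.
\end{proof}

\begin{lemma}\label{lem:tail}
As $z\to\infty$, $-\log\Theta(z)\sim\bm c\,t^{-a/\alpha}z^b$. Moreover, $\log\Theta$ is locally Lipschitz on some half-line, and its almost everywhere derivative satisfies $-(\log\Theta)'(z)\sim k(z)$.
\end{lemma}

\begin{proof}
Kasahara's theorem \cite{Kasahara} states that if $\xi\ge0$ and $\log\E\e^{k\xi}\sim Ak^p$ with $A>0$ and $p>1$, then $-\log\P\{\xi>z\}\sim\sup_{k>0}(kz-Ak^p)$. Applied to $h(0)\vee0$, with Lemma \ref{lem:moment}, it gives the first assertion.

Let $\mathcal N$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} says that $\mathcal N^{-1}$ of the standard Gaussian measure of a convex set is concave under Minkowski combinations. Hence $z\mapsto\mathcal N^{-1}(\P\{\xi\le z\})$ is concave whenever $\xi$ is a convex function of a standard Gaussian vector. This property is preserved by convergence in law.

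Condition $u^n_t(0)$ on finitely many coordinates of $\eta$ in an orthonormal basis. By \eqref{fk}, the result is an average of exponentials of affine functions of those coordinates, so its logarithm is convex. Such variables approximate $u_t(0)$ in $L^2$. Therefore $\theta(z):=\mathcal N^{-1}(1-\Theta(z))$ is concave for large $z$.

We have $\theta(z)^2/2\sim-\log\Theta(z)$, so $\theta(z)\sim Cz^{b/2}$. By concavity, $\theta'(z)\sim b\theta(z)/(2z)$. Consequently
\[
-(\log\Theta)'=\frac{\mathcal N'(\theta)}{1-\mathcal N(\theta)}\,\theta'\sim\theta\theta'\sim\frac{b\theta^2}{2z}\sim k(z).\qedhere
\]
\end{proof}

From now on $z$ is large, and $k=k(z)$, $\eps=\eps(z)$. Note that $k^2\eps^a=1$ and $k=o(z)$. Define a finite measure and a stationary field by
\[
\mu:=\P/\Theta(z),\qquad H(y):=k(h(\eps y)-z).
\]
We write $\mu[\cdot]$ for integration with respect to $\mu$, and similarly for other measures. Since $k(\cdot)$ is increasing, Lemma \ref{lem:tail} gives, for all $s\in\R$,
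\begin{equation}\label{marg}
\mu\{H(0)>s\}\to\e^{-s},\qquad\mu\{H(0)>s\}\le C\e^{-s+|s|/40}.
\end{equation}
We will use the weights
\[
\omega(s):=\frac{\e^s}{\cosh(s/10)},\qquad\omega_1(s):=\frac{\e^s}{\cosh(s/20)}\ge\frac12\,\omega(s)\,\e^{|s|/20},
\]
both extended by $0$ at $-\infty$. Their logarithmic derivatives lie in $[0.9,1.1]$. Also $\omega''\ge0.8\,\omega$, so $x\mapsto\omega(k\log x)$ is convex and $C^1$ on $[0,\infty)$ for $k\ge2$. The same holds for $\omega_1$. Call $\psi\in C^1(\R)$ a \emph{test function} if $|\psi|+|\psi'|\le C\omega$. Integration by parts and \eqref{marg} give
\begin{equation}\label{marg2}
\mu[\omega_1(H(0))]\le C,\qquad\mu[\psi(H(0))]\to\int\psi(s)\e^{-s}\,\d s\quad\text{for test functions }\psi.
\end{equation}

\section{The shape of a tall peak}\label{sec:shape}

\subsection{Estimates under a change of measure}

Let $U_s:=\e^{-z}u_s$. For $0\le\delta\le t$, let
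\[
W_\delta(x):=P_\delta U_{t-\delta}(x)=\e^{-z}+\int_0^{t-\delta}\!\!\int p_{t-s}(x-x')U_s(x')\,F(\d s\,\d x'),
\]
and define
\[
G_\delta(y):=k\log W_\delta(\eps y),\qquad\tG_\delta(y):=k(W_\delta(\eps y)-1),\qquad m_\delta:=\omega(G_\delta(0))\,\mu.
\]
Thus $G_0=H$, and we write $\tH:=\tG_0$. The estimates below hold for each fixed $p$ once $z$ is large, uniformly in $\delta$.

\begin{lemma}\label{lem:basic}
The measure $m_\delta$ has mass at most $C$. The variables $\tG_\delta(0)$ and $k(U_s(x)-1)^+$ are bounded in $L^p(m_\delta)$, uniformly in $s\le t$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:convex}(i) and \eqref{marg2}, we have $\mu[\omega_1(k\log V)]\le C$ for $V=W_\delta(0)$ and for $V=U_s(x)$. The first case gives $m_\delta[\e^{|G_\delta(0)|/20}]\le C$. The second gives, for $r\ge0$,
\[
m_\delta\{k\log U_s(x)>r\}\le m_\delta\{G_\delta(0)>r/2\}+C\,\frac{\omega(r/2)}{\omega(r)}\le C\e^{-r/40}.
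\]
Now use $|k(\e^{r/k}-1)|\le|r|\e^{|r|/k}$.
\end{proof}

Fix $q>d/(d-\beta)$, with conjugate exponent $q'$, and let $\vartheta:=\beta q'/d\in(0,1)$. Splitting $f$ at the best radius and using H\"older's inequality gives
\begin{equation}\label{interp}
\|f*|\Gamma|\|_{L^\infty}\le C\|\Gamma\|_{L^1}^{1-\vartheta}\|\Gamma\|_{L^q}^\vartheta.
\end{equation}
The next lemma is our basic tool.

\begin{lemma}\label{lem:bdg}
Let $p\ge2$, and let $\Gamma$ be a predictable, square integrable integrand on $[0,t]$. Suppose that, for $0<r<t$,
\[
\big\|\,\|\Gamma_{t-r}\|_{L^1}\big\|_{L^p(m_\delta)}\le A_1(r),\qquad\big\|\,\|\Gamma_{t-r}\|_{L^q}\big\|_{L^p(m_\delta)}\le A_q(r)\,r^{-d/(\alpha q')}.
\]
Then
\[
\Big\|\int\Gamma\,\d F\Big\|_{L^p(m_\delta)}\le C\Big(\int_0^tA_1^{2-\vartheta}A_q^\vartheta\,\frac{\d r}{r^{\beta/\alpha}}\Big)^{1/2}+Ck\int_0^tA_1^{1-\vartheta}A_q^\vartheta\,\frac{\d r}{r^{\beta/\alpha}}.
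\]
\end{lemma}

\begin{proof}
Let $\Phi(x):=\omega(k\log x)$, so that $0\le x\Phi'(x)\le2k\Phi(x)$. Write
\[
\mathcal M_s:=\E[\Phi(W_\delta(0))\mid\cF_s]=\mathcal M_0+\int_0^s\langle\zeta_{s'},\d\eta_{s'}\rangle.
\]
We claim that, for almost every $s$, almost surely
\begin{equation}\label{drift}
|\langle\zeta_s,K\Gamma_s\rangle|\le2k\,\mathcal M_s\,\|f*|\Gamma_s|\|_{L^\infty}.
\end{equation}
Define $W^n,\mathcal M^n,\zeta^n$ in the same way from $u^n$. By \eqref{fk}, $W^n$ is the $X$-average of a positive exponential. Its Malliavin derivative $D_sW^n$ is the same average with the extra factor $K^n_{X_{t-s}}\one_{\{s<t-\delta\}}$. Since $\langle K^n_x,K\Gamma_s\rangle=(f_n*\Gamma_s)(x)$, we get
\[
|\langle D_sW^n,K\Gamma_s\rangle|\le W^n\|f*|\Gamma_s|\|_{L^\infty}.
\]
The Clark--Ocone formula \cite{Nualart} gives $\zeta^n_s=\E[\Phi'(W^n)D_sW^n\mid\cF_s]$. So \eqref{drift} holds for $\zeta^n$ and $\mathcal M^n$. As $\Phi(W^n)\to\Phi(W_\delta(0))$ in $L^2(\P)$, the It\^o isometry lets us pass to the limit along a subsequence. This proves the claim.

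Now apply Girsanov's theorem for absolutely continuous changes of measure \cite[Theorem III.3.11]{JS}. Under $m_\delta$, normalized, $\int\Gamma\,\d F$ is the sum of the drift $\int\mathcal M_s^{-1}\langle\zeta_s,K\Gamma_s\rangle\,\d s$ and a continuous local martingale. The bracket of the latter is
\[
\int\|K\Gamma_s\|^2\,\d s\le\int\|\Gamma_s\|_{L^1}\|f*|\Gamma_s|\|_{L^\infty}\,\d s.
\]
The lemma follows from \eqref{interp}, \eqref{drift}, and the inequalities of Burkholder--Davis--Gundy, Minkowski and H\"older.
\end{proof}

We always take $p\ge q\vee2$. If $\Gamma$ is a deterministic kernel multiplied by $U$, then Lemma \ref{lem:basic} and Minkowski's inequality show that $A_1$ and $A_q$ may be computed from the kernel alone, up to a constant.

Fix $A\ge1$. For $1\le L^a\le A\log k$, take $\delta:=(L\eps)^\alpha$ and write $G:=G_\delta$, $\tG:=\tG_\delta$. Let
\[
Z(y):=k\int_{t-\delta}^t\int p_{t-s}(\eps y-x)\,F(\d s\,\d x).
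\]
Under $\P$, this is a stationary Gaussian field independent of $\cF_{t-\delta}$, and hence of $G$. By scaling, its covariance does not depend on $z$:
\begin{equation}\label{cov}
\Cov(Z(0),Z(y))=\int_0^{L^\alpha}(p_{2r}*f)(y)\,\d r=L^a\int_0^1(p_{2r}*f)(y/L)\,\d r.
\end{equation}
Its variance is $v_L=v_1L^a$. The Fourier transform shows that $\Var(Z(y)-Z(0))\to\sigma^2|y|^a$ as $L\to\infty$.

\begin{lemma}\label{lem:linear}
Fix $R$ and $N$. Let $m$ be $m_0$ or $m_\delta$, let $\|\cdot\|$ be the norm of $L^p(m)$, and let $|y|,|y'|\le R$. The following hold with constants independent of $L$, and with $c>0$ independent of $p$ and $N$.
\begin{enumerate}
\item[(i)] $\|\tG(y)+\tG(-y)-2\tG(0)\|\le CL^{a-2}$.
\item[(ii)] If $m=m_0$, then $\|\tH(y)-\tH(y')\|\le C|y-y'|^{a/2}$.
\item[(iii)] $\|\tG(y)\|\le CL^a$ and $\|\tH(y)-\tG(y)-Z(y)\|\le Ck^{-2c}$.
\item[(iv)] The inequality $|H(0)-G(0)-Z(0)|\le3k^{-c}$ holds outside an event $\mathcal B$ with $m(\mathcal B)\le Ck^{-N}$. For every test function $\psi$, uniformly in $L$,
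\[
\mu\big[\,|\psi(H(0))-\psi(G(0)+Z(0))|\,\big]\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a second difference of $\tH$ with step $y$, Lemma \ref{lem:bdg} applies with
\[
A_1(r)=A_q(r)=Ck\min\{1,\eps^2|y|^2r^{-2/\alpha}\}.
\]
Since $k^2\eps^a=1$ and $a<2$, we obtain for all $y,y_0\in\R^d$
\begin{equation}\label{second}
\|\tH(y_0+y)+\tH(y_0-y)-2\tH(y_0)\|\le C(|y|^{a/2}+|y|^a).
\end{equation}
For $\tG$ only $r>\delta$ contributes, and the bound becomes $C|y|^2(L^{(a-4)/2}+L^{a-2})$. This gives (i).

The positive parts of $\tH(y)$ and $\tH(-y)$ are bounded in $L^p(m)$ by Lemma \ref{lem:basic}. Together with \eqref{second} at $y_0=0$, this yields
\begin{equation}\label{size}
\|\tH(y)\|\le2\|\tH(0)\|+C(1+|y|^a).
\end{equation}
For (ii), we have $\|\tH(0)\|\le C$, and we may assume that $w:=y'-y$ satisfies $0<|w|\le1$. Put $d_j:=\|\tH(y+2^jw)-\tH(y)\|$. By \eqref{second}, $d_j\le\frac12d_{j+1}+C(2^j|w|)^{a/2}$ as long as $2^j|w|\le1$. Iterate until $2^j|w|>1$, where $d_j\le C$ by \eqref{size}. Since $a/2<1$, we get $d_0\le C|w|^{a/2}$.

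For (iii), Lemma \ref{lem:bdg} with $A_1=A_q=Ck\one_{[0,\delta]}$ shows that $\|\tG_r(y)-\tG_{r'}(y)\|\le CL^a$ for $r,r'\in[0,\delta]$. By Lemma \ref{lem:basic}, one of $\|\tH(0)\|$ and $\|\tG(0)\|$ is bounded, so $\|\tH(0)\|\le CL^a$. Then \eqref{size} gives $\|\tG_r(y)\|\le CL^a$ for all $r\le\delta$. Now observe that
\[
k\int p_r(\eps y-x)|U_{t-r}(x)-1|\,\d x=2k\int p_r(\eps y-x)(U_{t-r}(x)-1)^+\,\d x-\tG_r(y),
\]
which has norm at most $CL^a$. The remainder in (iii) is
\[
\tH(y)-\tG(y)-Z(y)=k\int_{t-\delta}^t\int p_{t-s}(\eps y-x)(U_s(x)-1)\,F(\d s\,\d x).
\]
So Lemma \ref{lem:bdg} applies with $A_1=CL^a\one_{[0,\delta]}$ and $A_q=Ck\one_{[0,\delta]}$. It gives the bound $CL^{2a}k^{\vartheta-1}$, which proves (iii) with $c=(1-\vartheta)/4$.

Take $p$ large. Outside an event of $m$-measure at most $Ck^{-N}$, the remainder at $y=0$ is at most $k^{-c}$ in absolute value, and $|\tH(0)|,|\tG(0)|\le k^{1/8}$. In that case $H(0)$ and $G(0)$ differ from $\tH(0)$ and $\tG(0)$ by at most $k^{-3/4}$. This gives the first part of (iv), with the same event $\mathcal B$ for both measures.

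Off $\mathcal B$, the integrand in (iv) is at most $Ck^{-c}\omega(H(0))$. On $\mathcal B$, it is at most $C\omega(H(0))+C\omega(G(0))\e^{1.1|Z(0)|}$. Its integral is therefore at most
\[
Ck^{-c}+Cm_0(\mathcal B)+Cm_\delta(\mathcal B)^{1/2}\,m_\delta\big[\e^{2.2|Z(0)|}\big]^{1/2}.
\]
By independence, the last factor is at most $C\e^{Cv_L}$, a fixed power of $k$. Take $N$ large to conclude.
\end{proof}

The next two lemmas say that a peak is neither much narrower nor much wider than $\eps$.

\begin{lemma}\label{lem:chain}
Fix $\lambda\in(0,1]$ and $N$. For all $\theta\in(0,1]$,
\[
\mu\Big\{\sup_{[0,\theta]^d}H>0,\ H(0)\le-\lambda\Big\}\le C\theta^N.
\]
In particular, $\P\{\sup_{Q(0,\eps)}h>z\}\le C\Theta(z)$.
\end{lemma}

\begin{proof}
On this event $\tH(0)\le-\lambda/2$, while $\tH>0$ at some dyadic point of $[0,\theta)^d$. Let $y_j$ be that point rounded down to $\theta2^{-j}\Z^d$, so that $y_0=0$. Let $\lambda_j:=c\lambda2^{-ja/4}$, with $c$ chosen so that $\sum_{j\ge1}\lambda_j=\lambda/2$. There is a largest $j\ge1$ with $\tH(y_j)-\tH(y_{j-1})>\lambda_j$. For this $j$ we have $\tH(y_j)>-1/2$, and hence $H(y_j)>-1$.

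There are $2^{jd}$ choices of $y_j$, and each determines $y_{j-1}$. On $\{H(0)>-1\}$ we have $\mu\le Cm_0$. By stationarity and Lemma \ref{lem:linear}(ii), the measure of our event is at most
\[
C\sum_{j\ge1}2^{jd}(\theta2^{-j})^{ap/2}\lambda_j^{-p}\le C\theta^{ap/2}
\]
for every $p>4d/a$. The last assertion follows by taking $\theta=\lambda=1$ and using \eqref{marg}.
\end{proof}

\begin{lemma}\label{lem:pair}
Fix $N,A'\ge1$. For $|y|\le k^{A'}$,
\[
\mu\{H(0)>-1,\ H(y)>-1\}\le C(1+|y|)^{-N}.
\]
\end{lemma}

\begin{proof}
We may assume that $|y|$ is larger than a constant. Choose $L$ so that $v_L=20N\log|y|$. Then $1\le L^a\le A\log k$ for a suitable fixed $A$. As $|y|/L$ is large, \eqref{cov} shows that $Z(0)$ and $Z(y)$ have correlation at most $1/10$.

By Lemma \ref{lem:linear}(iv) with $\psi=\omega$, and by independence,
\[
C\ge\mu[\omega(G(0)+Z(0))]\ge\mu[\omega(G(0))]\,\E\big[\e^{0.9Z(0)};Z(0)>0\big]\ge\tfrac12\e^{0.405v_L}\mu[\omega(G(0))].
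\]
Apply the first part of Lemma \ref{lem:linear}(iv) at $0$ and, by stationarity, at $y$. Outside a set of $\mu$-measure $Ck^{-NA'}$, the event in the lemma forces $G+Z>-2$ at both points. The indicator of the latter event is at most
\[
C\,\omega(G(0))^{1/2}\,\omega(G(y))^{1/2}\big(1+\e^{0.55Z(0)}\big)\big(1+\e^{0.55Z(y)}\big).
\]
By independence and the Cauchy--Schwarz inequality, its $\mu$-integral is at most
\[
C\mu[\omega(G(0))]\,\e^{1.1\cdot0.55^2v_L}\le C\e^{-0.07v_L}\le C|y|^{-N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:shape}}

\begin{proof}[Proof of the convergence in law]
We keep $L$ fixed as $z\to\infty$, and let $L\to\infty$ afterwards. The first step is to show that $\tG$ is nearly constant. Put $D(y):=\tG(y)-\tG(0)$. We claim that, for each $y$ and $\theta>0$,
\begin{equation}\label{flat}
\limsup_{z\to\infty}m_0\{|D(y)|>\theta\}\le CL^{a-2}.
\end{equation}

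Let $\tau(x):=(-1)\vee x\wedge1$ and $\omega_L(s):=\E\,\omega(s+Z(0))$. Since $\tau$ is odd, stationarity gives
\[
\mu\big[\{\omega_L(G(y))-\omega_L(G(0))\}\,\tau(D(y))\big]=-\mu\big[\omega_L(G(0))\{\tau(D(y))+\tau(D(-y))\}\big].
\]
We have $\omega_L'\ge0.9\,\omega_L$, and $D(y)$ has the sign of $G(y)-G(0)$. So the left side is at least
\[
\mu\big[\omega_L(G(0))\,(1-\e^{-0.9|G(y)-G(0)|})\,|\tau(D(y))|\big].
\]
By independence and Lemma \ref{lem:linear}(iv), $\mu[\omega_L(G(0))V]=m_0[V]+o(1)$ for uniformly bounded $\cF_{t-\delta}$-measurable $V$. Also $|\tau(D(y))+\tau(D(-y))|\le|D(y)+D(-y)|$. Lemma \ref{lem:linear}(i) now yields
\[
m_0\big[(1-\e^{-0.9|G(y)-G(0)|})\,|\tau(D(y))|\big]\le CL^{a-2}+o(1).
\]
By Lemma \ref{lem:linear}(iii), $D(y)-(G(y)-G(0))\to0$ in $m_0$-measure. This proves \eqref{flat}.

Next fix $\psi\in C^1_c(\R)$, points $y_j$ and real numbers $\lambda_j$, finitely many. Put
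\[
\xi:=\sum_j\lambda_j(Z(y_j)-Z(0)),\qquad c_L:=\Cov(\xi,Z(0))=-\frac12\sum_j\lambda_j\Var(Z(y_j)-Z(0)).
\]
Let $\psi_L$ be the convolution of $\psi$ with the density of $Z(0)$. It is an entire function. Completing the square gives, for real $s$,
\[
\E\big[\psi(s+Z(0))\,\e^{i\xi}\big]=\e^{-\Var(\xi)/2}\,\psi_L(s+ic_L).
\]
We have $|\psi_L(s+\zeta)|\le C\omega(s)$, locally uniformly in $\zeta\in\mathbb C$. Hence the entire functions $\zeta\mapsto\mu[\psi_L(G(0)+\zeta)]$ are locally bounded, uniformly in $z$. For real $\zeta$ they converge to $\e^\zeta\int\psi(s)\e^{-s}\,\d s$, by Lemma \ref{lem:linear}(iv) and \eqref{marg2}. By Vitali's theorem they converge for all complex $\zeta$. Taking $\zeta=ic_L$, we get
\[
\mu\big[\psi(G(0)+Z(0))\,\e^{i\xi}\big]\to\e^{ic_L-\Var(\xi)/2}\int\psi(s)\e^{-s}\,\d s.
\]
Now use Lemma \ref{lem:linear}(iii), (iv) and \eqref{flat}, and let $L\to\infty$. This gives
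\[
\mu\Big[\psi(H(0))\,\e^{i\sum_j\lambda_j(\tH(y_j)-\tH(0))}\Big]\to\E\Big[\e^{i\sum_j\lambda_jY(y_j)}\Big]\int\psi(s)\e^{-s}\,\d s.
\]

Fix $s\in\R$. In view of \eqref{marg}, the finite-dimensional distributions of $\tH$, conditioned on $H(0)>s$, converge to those of $s+\bm e+Y$. The conditional measure is at most $Cm_0$, so Lemma \ref{lem:linear}(ii) and Kolmogorov's criterion give tightness. Since $H=k\log(1+\tH/k)$, the field $H$ has the same limit.
\end{proof}

\begin{proof}[Proof of \eqref{suptail}]
Let $\Pi$ be a finite ordered subset of $\R^d$. Decompose according to the first point of $\Pi$ at which $H>s$. By stationarity and the convergence just proved,
\begin{align*}
\mu\{\max_\Pi H>s\}&\to\e^{-s}\sum_{x\in\Pi}\E\Big(1-\max_{y\prec x}\e^{Y(y-x)}\Big)^+\\
&=\e^{-s}\sum_{x\in\Pi}\E\Big(\e^{Y(x)}-\max_{y\prec x}\e^{Y(y)}\Big)^+=\e^{-s}\,\E\max_\Pi\e^Y,
\end{align*}
where an empty maximum is $0$. The first equality is the Cameron--Martin formula: under $\e^{Y(x)}\P$, the field $Y-Y(x)$ has the law of $Y(\cdot-x)$ (compare \cite{DY}).

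Write $E(I):=\{\sup_IH>0\}$. Take $\Pi$ to be a grid of mesh $\theta$ in $[0,L]^d$. Use $s=0$ for a lower bound, and $s=-\lambda$ together with Lemma \ref{lem:chain} for an upper bound. Letting $\theta\to0$ and then $\lambda\to0$, we obtain
\[
\mu\big(E([0,L]^d)\big)\to\cH(L):=\E\sup_{[0,L]^d}\e^Y.
\]

Let $j,j'\in\Z^d\cap[0,R/\eps]^d$ be distinct, and use grids of mesh $\theta=1/\lceil|j-j'|\rceil$ in the two unit cubes. Lemmas \ref{lem:chain} and \ref{lem:pair}, with $N$ large, give
\[
\mu\big(E(Q(j,1))\cap E(Q(j',1))\big)\le C\theta^{N-d}+C\theta^{-2d}|j-j'|^{-N}\le C|j-j'|^{-d-2}.
\]
The sum of this bound over $j$ inside and $j'$ outside a lattice cube of side $L$ is at most $CL^{d-1}$. Tile $Q(0,R/\eps)$ by such cubes and apply Bonferroni's inequalities. They show that every limit point of $(\eps/R)^d\mu(E(Q(0,R/\eps)))$ lies between $L^{-d}\cH(L)-C/L$ and $L^{-d}\cH(L)$. Let $L\to\infty$ and use \eqref{pickands}.
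\end{proof}

\section{The large-scale structure of the tall peaks}\label{sec:large}

\subsection{The upper bound in Theorem \ref{th:main}}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
We first show that
\begin{equation}\label{hit}
\P\{j\in[\cP(g)]\}\le C\pi_j.
\end{equation}
If $z_j$ is below a fixed constant, then $\pi_j$ is bounded below and there is nothing to prove. The case $z_j=\infty$ is also trivial. So let $z_j$ be large and finite, and write $g_I:=\inf_Ig$.

A cell with $g_I\le2z_j$ has side at most $C\eps(g_I)$. By Lemma \ref{lem:chain}, it meets $\cP(g)$ with probability at most $C\Theta(g_I)$. By Lemmas \ref{lem:chain} and \ref{lem:tail}, all other cells together contribute at most
\[
\P\Big\{\sup_{Q(j,1)}h>2z_j\Big\}\le Cz_j^{2d/\alpha}\Theta(2z_j)\le C\Theta(z_j)\le C\pi_j.
\]
This proves \eqref{hit}.

Given any family $(Q_i)$ in \eqref{kappa}, cover $[\cP(g)]\cap\cS_n$ by that family and by one unit cube for each remaining point. Then \eqref{hit} gives
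\[
\e^{-n\rho}\,\E\Lambda_\rho([\cP(g)]\cap\cS_n)\le C\kappa^n_\rho(g).
\]
If $\sum_n\kappa^n_\rho(g)<\infty$, Lemma \ref{lem:pixel} shows that $\sum_n\nu^n_\rho(\cP(g))<\infty$ a.s.
\end{proof}

\subsection{The lower bound in Theorem \ref{th:main}}

We need to localize the solution at a distance that is polynomial in $z$, so that Lemma \ref{lem:pair} covers all dependent pairs.

\begin{lemma}\label{lem:local}
For large $z$ and $x\in\R^d$, there is an event $\cA(x,z)$, determined by the restriction of $\eta$ to $\{|y-x|\le2z^{9/\beta}\}$, such that
\[
c\,\Theta(z)\le\P(\cA(x,z))\le C\,\Theta(z),\qquad\P\big(\cA(x,z)\cap\{h(x)\le z\}\big)\le C\e^{-0.9k}\Theta(z).
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Split $X=X'+X''$ at the jump size $\ell:=z^{3/\alpha}$, and put $\ell_1:=z^{9/\beta}$. Let
\[
\Omega_0:=\{X''=0\text{ on }[0,t]\},\qquad\Omega_1:=\Big\{\sup_{s\le t}|X_s|\le\ell_1\Big\}.
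\]
Then $0\le u_t(0)-u[\Omega_1]\le u[\Omega_0^c]+u[\Omega_0\setminus\Omega_1]$.

First, $\P(\Omega_0^c)\le Cz^{-3}$, and $u'=u[\Omega_0]/\P(\Omega_0)\le2u_t(0)$. Take $\Phi(w):=\omega(k\log(w\e^{-z}/2))$ in Lemma \ref{lem:convex}(ii). With \eqref{marg2} and Markov's inequality, this gives
\[
\P\big\{u[\Omega_0^c]>2\e\,\P(\Omega_0^c)\,\e^z\big\}\le\frac{\E\Phi(2u_t(0))}{\omega(k)}\le C\e^{-0.9k}\Theta(z).
\]
(If $\alpha=2$, then $u[\Omega_0^c]=0$.)

Second, the L\'evy--Khintchine formula shows that $\E\exp(\theta\cdot X'_t/\ell)\le C$ for unit vectors $\theta$. By Doob's inequality, and since $\ell_1/\ell\ge z^3$,
\[
\P\{u[\Omega_0\setminus\Omega_1]>1\}\le\E u[\Omega_0\setminus\Omega_1]=\P(\Omega_0\setminus\Omega_1)\le C\e^{-cz^3}.
\]

Third, let $v^n$ and $v$ be the conditional expectations of $u^n[\Omega_1]$ and $u[\Omega_1]$ given the scales $\lambda\le\ell_1$. Then $v^n$ is obtained by deleting the scales $\lambda>\ell_1$ from \eqref{fk}. So $v=\lim v^n$ depends only on $\eta$ restricted to $\{|y|\le2\ell_1\}$. Given the scales $\lambda\le\ell_1$, the ratio $u^n[\Omega_1]/v^n$ is an average of variables $\e^{\xi-\tau/2}$, where $\xi$ is centered Gaussian with variance $\tau=C\ell_1^{-\beta}=Cz^{-9}$. By Jensen's inequality, its moments of orders $\pm p$ are at most $\e^{p^2\tau}$ for $p\ge1$. Take $p=z^{-3}/(2\tau)$, apply Markov's inequality, and let $n\to\infty$. We get
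\[
\P\{|u[\Omega_1]-v|>2z^{-3}v\}\le2\e^{-cz^3}.
\]

Recall that $k=o(z)$ and $b<2$. The three estimates show that
\[
|u_t(0)-v|\le k^{-2}(\e^z+v)
\]
outside an event of probability at most $C\e^{-0.9k}\Theta(z)$. Define $\cA(0,z):=\{v>\e^z(1+1/k)\}$. Outside the exceptional event,
\[
\{h(0)>z+2/k\}\subset\cA(0,z)\subset\{h(0)>z\}.
\]
The lemma follows from \eqref{marg}.
\end{proof}

\begin{lemma}\label{lem:var}
Let $(x_i,\zeta_i)$ be a finite family of points and sufficiently large levels. Suppose that, for every $z\ge1$, each cube of side $z^{-2/\alpha}$ contains at most $C_0$ of the points $x_i$ with $\zeta_i\le z$. Then, for $\cA_i:=\cA(x_i,\zeta_i)$ and all weights $w_i\in[0,1]$,
\[
\Var\Big(\sum_iw_i\one_{\cA_i}\Big)\le C\sum_iw_i\Theta(\zeta_i),
\]
where $C$ depends on the family only through $C_0$.
\end{lemma}

\begin{proof}
The events $\cA_i$ and $\cA_j$ are independent unless $|x_i-x_j|\le4(\zeta_i\vee\zeta_j)^{9/\beta}$. Fix $i$ and put $z:=\zeta_i$. It suffices to bound by $C\Theta(z)$ the sum of $\P(\cA_i\cap\cA_j)$ over those $j$ that satisfy this inequality and have $\zeta_j\ge z$.

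There are at most $z^C$ such $j$ with $\zeta_j\le2z$. For them, Lemmas \ref{lem:local} and \ref{lem:pair} give
\[
\P(\cA_i\cap\cA_j)\le C\Theta(z)\Big[\big(1+|x_i-x_j|/\eps\big)^{-d-1}+\e^{-0.9k}\Big].
\]
Each cube of side $\eps$ contains a bounded number of these points, so their total contribution is at most $C\Theta(z)$.

For $l\ge1$, there are at most $(2^lz)^C$ such $j$ with $2^lz<\zeta_j\le2^{l+1}z$. By Lemma \ref{lem:tail}, each contributes at most $C\Theta(2^lz)\le C\Theta(z)\exp(-c(2^lz)^b)$. Sum over $l$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Suppose that $\sum_n\kappa^n_\rho(g)=\infty$. Choose $\theta_n\in(0,1)$ with $\theta_n\to0$ and $\sum_n\theta_n\kappa^n_\rho(g)=\infty$. We consider only large $n$, and a \emph{dyadic cube} is a cube $2^lQ(j,1)$ with $l\ge0$ and $j\in\Z^d$.

We begin with Frostman's construction. Give each $j\in\Z^d\cap\cS_n$ the mass $\pi_j$. For $l=0,1,2,\dots$ in turn, whenever a dyadic cube $Q$ of side $2^l$ has mass larger than $s(Q)^\rho$, reduce the masses in it proportionally until its mass equals $s(Q)^\rho$. This stops after finitely many steps. It produces masses $\pi'_j\le\pi_j$ such that every dyadic cube $Q$ has mass at most $s(Q)^\rho$. The maximal modified cubes are disjoint and have mass exactly $s(Q)^\rho$, and $\pi'_j=\pi_j$ outside them. Hence
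\[
M_n:=\theta_n\sum_{j\in\Z^d\cap\cS_n}\pi'_j\ge\theta_n\e^{n\rho}\kappa^n_\rho(g).
\]
In particular, $T_N:=\sum_{n\le N}\e^{-n\rho}M_n\to\infty$.

Next we choose points and levels. Let $j\in\Z^d\cap\cS_n$ with $\pi'_j>0$, and let $I\subset Q(j,1)$ be a cell with $\inf_Ig<\infty$. By right-continuity of $\Theta$, there is $x_I\in I$ with $\Theta(g(x_I))\ge\frac12\Theta(\inf_Ig)$. By Lemma \ref{lem:tail}, we can define $\zeta_I\ge g(x_I)\vee1$ by
\[
\Theta(\zeta_I)=\theta_n\,\frac{\pi'_j}{\pi_j}\,\Theta(g(x_I)).
\]
These levels tend to infinity with $n$, uniformly in $I$, and
\begin{equation}\label{mass}
\tfrac12\theta_n\pi'_j\le\sum_{I\subset Q(j,1)}\Theta(\zeta_I)\le\theta_n\pi'_j.
\end{equation}
Since $\zeta_I\ge z_j$, the side of $I$ is at least $\frac12\zeta_I^{-2/\alpha}$. The cells are disjoint, so Lemma \ref{lem:var} applies to every finite subfamily of the pairs $(x_I,\zeta_I)$, with $C_0$ depending only on $d$.

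Call $I$ \emph{active} if $\cA(x_I,\zeta_I)$ occurs. Let $N_n(Q)$ be the number of active cells in $Q$ that belong to some $j\in\cS_n$, and let $N_n:=N_n(\R^d)$. By \eqref{mass} and Lemmas \ref{lem:local} and \ref{lem:var}, the sum $\sum_{n\le N}\e^{-n\rho}N_n$ has mean at least $2cT_N$ and variance at most $CT_N$. Therefore
\begin{equation}\label{many}
\P\Big\{\sum_{n\le N}\e^{-n\rho}N_n\ge cT_N\Big\}\to1.
\end{equation}
Discard the active cells with $h(x_I)\le\zeta_I$. By Lemma \ref{lem:local}, their expected number in the $n$th shell is $o(M_n)$. Every remaining active cell meets $\cP(g)$. If $\rho=0$, it follows that $\cP(g)$ is a.s.\ unbounded, and we are done.

Let $\rho>0$ and let $\lambda$ be large. Call a dyadic cube $Q$ \emph{crowded} if $N_n(Q)>\lambda s(Q)^\rho$. Since $\E N_n(Q)\le Cs(Q)^\rho\le\frac12\lambda s(Q)^\rho$, we have
\[
\E[N_n(Q);\,Q\text{ crowded}]\le\frac{4\Var N_n(Q)}{\lambda s(Q)^\rho}\le\frac{C}{\lambda s(Q)^\rho}\sum_{j\in\Z^d\cap\cS_n\cap Q}\theta_n\pi'_j.
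\]
Discard also the active cells that lie in crowded cubes. Summing over all dyadic cubes, we see that their expected number is at most $C\lambda^{-1}M_n\sum_{l\ge0}2^{-l\rho}\le CM_n/\lambda$.

Let $N'_n$ be the number of active cells that are left. By \eqref{many} and Markov's inequality,
\[
\liminf_{N\to\infty}\P\Big\{\sum_{n\le N}\e^{-n\rho}N'_n\ge\frac c2T_N\Big\}\ge1-\frac C\lambda,
\]
with $C$ independent of $\lambda$. A cube of side $s\ge1$ is covered by $2^d$ dyadic cubes of side less than $2s$. So its lattice points account for at most $C\lambda s^\rho$ of the cells counted by $N'_n$. It follows that
\[
\Lambda_\rho([\cP(g)]\cap\cS_n)\ge N'_n/(C\lambda).
\]
By Lemma \ref{lem:pixel}, $\sum_n\nu^n_\rho(\cP(g))=\infty$ with probability at least $1-C/\lambda$. Let $\lambda\to\infty$.

Finally, $\kappa^n_0(g)=1\wedge\sum_{j\in\Z^d\cap\cS_n}\pi_j$, which gives the last sentence of the theorem.
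\end{proof}

\subsection{Radial gauge functions}

\begin{proof}[Proof of Theorem \ref{th:radial}]
Put $\Psi(z):=z^{2d/\alpha}\Theta(z)$. By Lemma \ref{lem:tail}, $\Psi$ is eventually decreasing, and $\Psi(z-1/z)\sim\Psi(z)$.

Suppose first that $g$ equals a constant $\zeta_n\ge1$ on all cubes $Q(j,1)$ with $j\in\cS_n$. Then $\pi_j\asymp\Psi(\zeta_n)$, and we claim that
\[
\kappa^n_\rho(g)\asymp1\wedge\e^{n(d-\rho)}\Psi(\zeta_n).
\]
For the upper bound, use one large cube or no cubes at all. For the lower bound, either half of the lattice points of $\cS_n$ are left uncovered, or $\sum_i(s(Q_i)\wedge\e^n)^d\ge c\,\e^{nd}$. In the second case $\sum_is(Q_i)^\rho\ge c\,\e^{n\rho}$, because $\rho\le d$. This proves the claim. By Theorem \ref{th:main}, $\sum_n\nu^n_\rho(\cP(g))$ is thus a.s.\ finite or infinite together with $\sum_n\e^{n(d-\rho)}\Psi(\zeta_n)$.

Up to a bounded set, $E$ lies between the two sets $\cP(g)$ given by
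\[
\zeta_n=\bar g(C\e^n)\qquad\text{and}\qquad\zeta_n=\bar g(c\,\e^n)-1/\bar g(c\,\e^n).
\]
By monotonicity, both series converge or diverge with the integral in \eqref{test}. This proves \eqref{test}.

Now take $\bar g(r)=\gamma t^{a/(2\alpha-\beta)}(\log r)^{1/b}$ for large $r$. Lemma \ref{lem:tail} gives $\Psi(\bar g(r))=r^{-\bm c\gamma^b+o(1)}$. So the integral converges if $\rho>d-\bm c\gamma^b$ and diverges if $\rho<d-\bm c\gamma^b$. This yields \eqref{dim} for all rational $\gamma$ at once, and then for all $\gamma$, since $\cP_{u_t}(\gamma)$ decreases in $\gamma$. The case $\rho=0$ gives \eqref{limsup}.
\end{proof}

\end{document}
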